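\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\xs}{x^{\star}}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{Learning in Decision-Dependent Games:\\ A Short Analysis of the Adaptive Gradient Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learners that compete for a responsive population must account for the effect of their decisions on their data, and this effect is rarely known in advance. Narang, Faulkner, Drusvyatskiy, Fazel, and Ratliff proved that when the effect is linear, the players can estimate it during play and still approach the Nash equilibrium of a strongly monotone game at the rate $\mathcal{O}(d/t)$. We give a short, self-contained proof of their theorem with the same step-sizes. It consists of two mean--variance decompositions, a one-line induction, and a telescoping sum. The resulting bound implies the original one at every iteration, and its dependence on the initial distance to equilibrium decays as $t^{-2}$ instead of $t^{-1}$.
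\end{abstract}

\section{Introduction}

A deployed decision rule often changes the data on which it is later judged. Prices move demand, and admission criteria shape applications. If several decision makers serve the same population, then each one also changes the data of the others. \citet{narang} model this situation as a game, which they call \emph{multiplayer performative prediction}.

To reach a Nash equilibrium by gradient steps, a player has to know how its own action moves its data. The analysis of \citet{narang} culminates in a method that needs no such prior knowledge. In their \emph{adaptive gradient method}, the players probe the environment at random, fit a linear model of the response by online least squares, and insert the current fit into a projected stochastic gradient step. Their Theorem~7 bounds the mean squared distance to equilibrium after $t$ rounds by $\mathcal{O}(d/t)$, where $d$ is the dimension of the joint action.\footnote{Numbered statements of \citet{narang} refer to the arXiv version.} We take this to be the main theorem of their paper. Its proof rests on six auxiliary results (Lemmas~6--10 and Theorem~8) and uses all three of their appendices.

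\subsection{Contributions}

We prove the theorem, with its explicit constants, from two lemmas of a few lines each. The argument is shorter for three reasons.

\begin{enumerate}
\item \emph{The gradient noise produces no cross terms.} The original proof applies monotonicity at the next iterate, which is correlated with the noise. The resulting cross terms are split by Young's inequality, with parameters tuned to cancel against $\|x^{t+1}-x^t\|^2$. We compare the step with the exact step taken from the equilibrium. The error is then controlled by one random vector, whose mean and variance can be read off (Lemma~\ref{lem:step}).

\item \emph{The estimation error obeys a linear recursion.} Writing this recursion down reduces the least squares analysis to one matrix inequality (Lemma~\ref{lem:est}).

\item \emph{The final recursion telescopes.} The original proof solves it by an induction involving two powers of $t$, which is closed by a calculus argument. After multiplication by a quadratic weight, the recursion can simply be summed (Theorem~\ref{thm:main}). This also gives the sharper bound.
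\end{enumerate}

Lemma~\ref{lem:step} also yields Theorems~3, 4, and~6 of \citet{narang} on non-adaptive gradient methods (Section~\ref{sec:other}). We do not reprove their Theorems~1, 2, and~5, on retraining and on sufficient conditions for monotonicity, since Theorem~7 does not depend on them.

The printed statement of Theorem~7 needs interpretation in two places: the dimensions in the estimation update do not match, and the variance assumption has a free player index. In both places we adopt the meaning used in the original proof. Appendix~\ref{app} shows that the printed constants fail under the alternative readings, and that our proof covers those readings once the constants are adjusted.

\subsection{Related Work}

\paragraph{Performative Prediction.} The single-player model is due to \citet{perdomo}. For linear responses, \citet{miller} first estimate the response and then optimize, and \citet{wood} develop a two-stage method of this kind for games. \citet{cutler} and \citet{farina} study performative stability, which is a different solution concept. We know of no proof of the adaptive guarantee other than the original one. We keep its outline, in which the estimation error is bounded first and then treated as a gradient bias.

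\paragraph{Learning in Misspecified Games.} The closest earlier arguments are those of \citet{jiang} and \citet{jsm}, who couple stochastic gradient steps with parameter estimation and obtain $\mathcal{O}(1/t)$ rates. The comparison with the exact step at the solution already appears in \citet{jiang}. The rate theorem for games in \citet{jsm} assumes bounded strategy and parameter sets, uniformly bounded second moments of the gradients, and strong monotonicity for every value of the parameter. None of these is assumed here.

\paragraph{Stochastic Approximation.} The tools we use are classical; the contribution is to show that they suffice for the full theorem. The contraction \eqref{eq:contract} is the standard analysis of the projection method \citep[Theorem~12.1.2]{fp}. The linear error recursion is the usual starting point for least-mean-squares algorithms \citep{bm,dfb}, and the induction in Lemma~\ref{lem:est} is as in \citet{nemirovski}. Telescoping with quadratic weights comes from \citet{lsb}.

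\section{Notation and Preliminaries}\label{sec:prelim}

Vectors carry the Euclidean norm, and $\Var(g)=\E\|g-\E g\|^2$ for a random vector $g$. For a tuple of matrices $B=(B_1,\dots,B_n)$ we write $\|B\|_F^2=\sum_i\|B_i\|_F^2$. Let $\X\subset\R^d$ be nonempty, closed, and convex, and recall that the projection $\proj_\X$ is nonexpansive.

Consider a map $G\colon\X\to\R^d$ that is $L$-Lipschitz and $\alpha$-strongly monotone with $0<\alpha\le L$, so that $\langle G(x)-G(y),x-y\rangle\ge\alpha\|x-y\|^2$ on $\X$. For $\eta>0$ and $x,y\in\X$, expanding the square gives
\begin{equation}\label{eq:contract}
\|x-y-\eta(G(x)-G(y))\|\le\kappa\|x-y\|,\qquad\text{where}\quad \kappa:=\sqrt{1-2\alpha\eta+\eta^2L^2}.
\end{equation}
Call $\xs\in\X$ a \emph{solution} for $G$ if $\langle G(\xs),x-\xs\rangle\ge0$ for all $x\in\X$. For any $\eta>0$, this is equivalent to
\begin{equation}\label{eq:fixed}
\xs=\proj_\X(\xs-\eta G(\xs)).
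\end{equation}
Since $\kappa<1$ for small $\eta$, the Banach fixed point theorem shows that there is exactly one solution.

\begin{lemma}[One inexact step]\label{lem:step}
Fix $x\in\X$ and $\eta>0$, and let $g$ be a random vector with bias $b:=\|\E g-G(x)\|$. Then $x^+=\proj_\X(x-\eta g)$ satisfies
\begin{equation}\label{eq:step}
\E\|x^+-\xs\|^2\le\big(\kappa\|x-\xs\|+\eta b\big)^2+\eta^2\Var(g).
\end{equation}
If moreover $\eta\le\frac{\alpha}{4L^2}$, then
\begin{equation}\label{eq:step2}
\E\|x^+-\xs\|^2\le(1-\alpha\eta)\Big(\|x-\xs\|^2+\frac{4\eta}{3\alpha}\,b^2\Big)+\eta^2\Var(g).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fixed} and nonexpansiveness, $\|x^+-\xs\|\le\|x-\xs-\eta(g-G(\xs))\|$. The vector on the right has variance $\eta^2\Var(g)$, and by \eqref{eq:contract} its mean has norm at most $\kappa\|x-\xs\|+\eta b$. This proves \eqref{eq:step}. The Cauchy--Schwarz inequality in $\R^2$ gives
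\[
\big(\kappa\|x-\xs\|+\eta b\big)^2\le\Big(\kappa^2+\frac{3\alpha\eta}{4}\Big)\Big(\|x-\xs\|^2+\frac{4\eta}{3\alpha}\,b^2\Big),
\]
and the first factor is at most $1-\alpha\eta$ when $\eta L^2\le\alpha/4$.
\end{proof}

\section{Decision-Dependent Games}\label{sec:games}

There are $n$ players. Player $i$ chooses $x_i$ in a nonempty closed convex set $\X_i\subset\R^{d_i}$, and the joint action $x=(x_i,x_{-i})$ lies in $\X=\X_1\times\dots\times\X_n\subset\R^d$. The goal of player $i$ is
\begin{equation}\label{eq:game}
\min_{x_i\in\X_i}\ \LL_i(x_i,x_{-i}),\qquad\text{where}\quad \LL_i(x):=\E_{z_i\sim\cD_i(x)}\,\ell_i(x,z_i).
\end{equation}
A \emph{Nash equilibrium} is a joint action that solves all $n$ problems at once. We write $\nabla_i\ell_i$ and $\nabla_{z_i}\ell_i$ for the partial gradients in $x_i$ and $z_i$, and $\nabla_{i,z_i}\ell_i$ for the two stacked together. As in \citet{narang}, differentiation under the expectation is permitted throughout. The following are their Assumptions~6, 7, 10, and~11, together with the monotonicity hypothesis of their Theorem~7.

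\begin{assumption}[Linear response]\label{a:linear}
For each $i$ there are a matrix $\bar A_i\in\R^{m_i\times d}$ and a distribution $\PP_i$ with covariance $\Sigma_i$ such that, for all $x\in\R^d$, the measure $\cD_i(x)$ is the law of $\zeta_i+\bar A_ix$ with $\zeta_i\sim\PP_i$.
\end{assumption}

Set $\bar A=(\bar A_1,\dots,\bar A_n)$ and split $\bar A_ix=A_ix_i+A_{-i}x_{-i}$. By the chain rule, the map $G:=(\nabla_1\LL_1,\dots,\nabla_n\LL_n)$ has components
\begin{equation}\label{eq:grad}
\nabla_i\LL_i(x)=\E_{z_i\sim\cD_i(x)}\big[\nabla_i\ell_i(x,z_i)+A_i^\top\nabla_{z_i}\ell_i(x,z_i)\big].
\end{equation}

\begin{assumption}[Monotonicity and smoothness]\label{a:mono}
The map $G$ is $\alpha$-strongly monotone and $L$-Lipschitz on $\X$, with $0<\alpha\le L$.
\end{assumption}

Monotonicity makes each $\LL_i$ convex in $x_i$. Hence the solution $\xs$ for $G$ is the unique Nash equilibrium of \eqref{eq:game}.

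\begin{assumption}[Gradient moments]\label{a:moments}
There are constants $\delta,\sigma\ge0$ such that, for all $x\in\X$ and independent $z_i\sim\cD_i(x)$,
\[
\E\sqrt{\sum_{i=1}^n\|\nabla_{z_i}\ell_i(x,z_i)\|^2}\le\delta
\qquad\text{and}\qquad
\sum_{i=1}^n\Var\big(\nabla_{i,z_i}\ell_i(x,z_i)\big)\le\sigma^2.
\]
\end{assumption}

\section{Adaptive Gradient Method for Finding Nash Equilibria}\label{sec:adaptive}

The method replaces the unknown matrix $A_i$ in \eqref{eq:grad} by a running estimate. It starts from $x^1\in\X$ and matrices $\hat A_i^1\in\R^{m_i\times d}$. In round $t\ge1$, player $i$ uses a random probe $u_i^t\in\R^d$ and performs the update
\begin{equation}\label{eq:alg}
\left\{
\begin{aligned}
&\text{Sample } z_i^t\sim\cD_i(x^t)\ \text{ and }\ q_i^t\sim\cD_i(x^t+u_i^t)\\
&\text{Set } g_i^t=\nabla_i\ell_i(x^t,z_i^t)+(\hat A_{ii}^t)^\top\nabla_{z_i}\ell_i(x^t,z_i^t)\\
&\text{Set } x_i^{t+1}=\proj_{\X_i}(x_i^t-\eta_tg_i^t)\\
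&\text{Set } \hat A_i^{t+1}=\hat A_i^t+\nu_t\,(q_i^t-z_i^t-\hat A_i^tu_i^t)(u_i^t)^\top
\end{aligned}
\right\}.
\end{equation}
Here $\hat A_{ii}^t$ consists of the columns of $\hat A_i^t$ that multiply $x_i$. Every sample uses a fresh draw from $\PP_i$, independent of the other draws and of the probes. The players may share a single probe $u_i^t=u^t$, as in the description preceding Algorithm~1 of \citet{narang}.

\begin{assumption}[Probes]\label{a:probe}
The probes of each round are independent of all earlier rounds. There are constants $c_l,c_{u,i},R>0$ such that each $u=u_i^t$ satisfies
\[
\E[uu^\top]\succeq c_lI,\qquad \E\|u\|^2\le c_{u,i},\qquad \E\big[\|u\|^2uu^\top\big]\preceq R^2\,\E[uu^\top].
\]
\end{assumption}

We use the original step-sizes
\begin{equation}\label{eq:steps}
\eta_t=\frac{2}{\alpha(t+k_0-2)},\qquad \nu_t=\frac{2}{c_l(t+q_0)},\qquad\text{where}\quad k_0=1+\frac{8L^2}{\alpha^2},\quad q_0=\frac{2R^2}{c_l}.
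\end{equation}
Writing $\hat A^t=(\hat A_1^t,\dots,\hat A_n^t)$, we also set
\[
Z:=\max\Big\{(1+q_0)\|\hat A^1-\bar A\|_F^2,\ \frac{8}{c_l^2}\sum_{i=1}^n\tr(\Sigma_i)\,c_{u,i}\Big\}.
\]

\begin{lemma}[Accuracy of the estimates]\label{lem:est}
Under Assumptions~\ref{a:linear} and~\ref{a:probe}, the error $a_t:=\E\|\hat A^t-\bar A\|_F^2$ is at most $Z/(t+q_0)$ for all $t\ge1$.
\end{lemma}

\begin{proof}
Fix $i$ and $t$, and write $u=u_i^t$. We have $q_i^t-z_i^t=\bar A_iu+w$, where $w$ is the difference of two independent draws from $\PP_i$. Therefore
\[
\hat A_i^{t+1}-\bar A_i=(\hat A_i^t-\bar A_i)(I-\nu_tuu^\top)+\nu_t\,wu^\top.
\]
The variables $\hat A_i^t$, $u$, $w$ are independent, with $\E w=0$ and $\E\|w\|^2=2\tr(\Sigma_i)$. In particular, the mean squared norms of the two summands add. Since $\nu_tR^2\le1$, Assumption~\ref{a:probe} gives
\[
0\preceq\E\big[(I-\nu_tuu^\top)^2\big]\preceq I-\nu_t(2-\nu_tR^2)\,\E[uu^\top]\preceq\Big(1-\frac2r\Big)I,\qquad\text{where}\quad r:=t+q_0.
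\]
Thus $1-2/r\ge0$, and summing over the players yields $a_{t+1}\le(1-2/r)\,a_t+Z/r^2$. The claim holds for $t=1$ by the definition of $Z$. If $a_t\le Z/r$, then $a_{t+1}\le Z(r-1)/r^2\le Z/(r+1)$.
\end{proof}

We can now prove the main result. Estimate \eqref{eq:original} below is the conclusion of Theorem~7 in \citet{narang}.

\begin{theorem}[Rate of the adaptive method]\label{thm:main}
Let Assumptions~\ref{a:linear}--\ref{a:probe} hold, and run \eqref{eq:alg} with the step-sizes \eqref{eq:steps}. Define $D_t:=\E\|x^t-\xs\|^2$ and
\[
M:=(1+2\|\bar A\|_F^2)\,\sigma^2,\qquad K:=Z\max\Big\{\frac{1+k_0}{1+q_0},1\Big\},\qquad H_t:=\sum_{j=1}^{t-1}\frac1{j+k_0}\le\ln t.
\]
Then for all $t\ge1$,
\begin{equation}\label{eq:sharp}
D_t\le\frac{\alpha^2(1+k_0)^2D_1+(9M+4\delta^2K)(t-1)+18\sigma^2KH_t}{\alpha^2(t+k_0)^2}.
\end{equation}
In particular,
\begin{equation}\label{eq:original}
D_t\le\frac{\max\big\{\tfrac12\alpha^2(1+k_0)D_1,\ 32M+8\delta^2K\big\}}{\alpha^2(t+k_0)}
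+\frac{\max\big\{\tfrac12\alpha^2(1+k_0)^{3/2}D_1,\ 64\sigma^2K\big\}}{\alpha^2(t+k_0)^{3/2}}.
\end{equation}
\end{theorem}

\begin{proof}
Condition on the rounds before $t$, which fixes $x^t$ and $\hat A^t$. By \eqref{eq:grad}, the vector $g_i^t$ differs from an unbiased estimate of $\nabla_i\LL_i(x^t)$ by $(\hat A_{ii}^t-A_i)^\top\nabla_{z_i}\ell_i(x^t,z_i^t)$. It is also the image of $\nabla_{i,z_i}\ell_i(x^t,z_i^t)$ under the matrix $[\,I\ \ (\hat A_{ii}^t)^\top]$, whose squared operator norm is at most $1+\|\hat A^t\|_F^2$. By Assumption~\ref{a:moments}, the conditional bias and variance of $g^t=(g_1^t,\dots,g_n^t)$ therefore satisfy
\[
b\le\delta\|\hat A^t-\bar A\|_F,\qquad \Var(g^t)\le(1+\|\hat A^t\|_F^2)\,\sigma^2\le M+2\sigma^2\|\hat A^t-\bar A\|_F^2.
\]
Put $s=t+k_0$, so that Lemma~\ref{lem:est} gives $a_t\le K/s$. Since $\eta_t\le\eta_1=\frac{\alpha}{4L^2}$, we may apply \eqref{eq:step2} and take expectations:
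\[
D_{t+1}\le(1-\alpha\eta_t)\Big(D_t+\frac{4\eta_t\delta^2K}{3\alpha s}\Big)+\eta_t^2\Big(M+\frac{2\sigma^2K}{s}\Big).
\]
From $\alpha\eta_t=\frac{2}{s-2}$ and $s\ge10$ we get $\frac2{s+1}\le\alpha\eta_t\le\frac3{s+1}$, and hence $(s+1)^2(1-\alpha\eta_t)\le s^2$. Multiplying the recursion by $(s+1)^2$ gives
\[
(s+1)^2D_{t+1}\le s^2D_t+\frac1{\alpha^2}\Big(9M+4\delta^2K+\frac{18\sigma^2K}{s}\Big).
\]
Summing over rounds $1,\dots,t-1$ proves \eqref{eq:sharp}.

To deduce \eqref{eq:original}, bound each maximum from below by a convex combination of its entries. Give the first entry the weight $\theta=(1+k_0)/s$ in the first maximum and the weight $\sqrt\theta$ in the second. The right side of \eqref{eq:original}, multiplied by $\alpha^2s^2$, is then at least
\[
\alpha^2(1+k_0)^2D_1+(32M+8\delta^2K)(t-1)+64\sigma^2K\big(\sqrt{s}-\sqrt{1+k_0}\big).
\]
This dominates the numerator in \eqref{eq:sharp}, because the inequality $\frac1m\le\frac1{2\sqrt{m+1}}\le\sqrt{m+1}-\sqrt m$ for $m\ge10$ gives $H_t\le\sqrt s-\sqrt{1+k_0}$.
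\end{proof}

For standard Gaussian probes we may take $c_l=1$, $c_{u,i}=d$, and $R^2=d+2$. With the other problem parameters held fixed, $K=\mathcal{O}(d)$ and so $D_t=\mathcal{O}(d/t)$.

\section{Gradient Methods without Parameter Estimation}\label{sec:other}

The one-step guarantees for the other first-order methods of \citet{narang} follow from \eqref{eq:step}. In this section $\sigma^2$ denotes a bound on the variance of the update direction.

\subsection{Stochastic Gradient Method}

If each player knows $A_i$, then \eqref{eq:grad} provides an unbiased direction. For $\eta\le\frac{\alpha}{2L^2}$, estimate \eqref{eq:step} gives
\[
\E\|x^+-\xs\|^2\le\big(1-\tfrac32\alpha\eta\big)\|x-\xs\|^2+\eta^2\sigma^2\le\frac{\|x-\xs\|^2+2\eta^2\sigma^2}{1+\alpha\eta},
\]
which is their Theorem~6.

\subsection{Repeated Gradient Methods}

We now drop Assumptions~\ref{a:linear}--\ref{a:probe} and set $G_y(x)=\big(\E_{z_i\sim\cD_i(y)}\nabla_i\ell_i(x,z_i)\big)_{i=1}^n$. Suppose that each $G_y$ is $\alpha$-strongly monotone and $L$-Lipschitz, that $\nabla_i\ell_i(x,\cdot)$ is $\beta_i$-Lipschitz, and that $\cD_i$ is $\gamma_i$-Lipschitz in the Wasserstein-1 distance. Suppose also that $\rho:=\alpha^{-1}(\sum_i\beta_i^2\gamma_i^2)^{1/2}<1$. Integrating the $\beta_i$-Lipschitz functions $\langle v,\nabla_i\ell_i(x,\cdot)\rangle$, with $\|v\|=1$, against $\cD_i(y)-\cD_i(y')$ shows that
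\[
\|G_y(x)-G_{y'}(x)\|\le\alpha\rho\|y-y'\|.
\]
Hence $x\mapsto G_x(x)$ is Lipschitz and $(1-\rho)\alpha$-strongly monotone. Its unique solution $\xs$ is the \emph{performatively stable equilibrium}, and it is also the solution for $G_{\xs}$. The repeated gradient methods step along a direction with mean $G_x(x)$. Applying \eqref{eq:step} to $G_{\xs}$, with $b\le\alpha\rho\|x-\xs\|$, yields
\[
\E\|x^+-\xs\|^2\le(\kappa+\eta\alpha\rho)^2\|x-\xs\|^2+\eta^2\sigma^2.
\]

For $\sigma=0$ and $\eta=\alpha/L^2$ we have $\kappa=(1-\alpha^2/L^2)^{1/2}\le(1+\alpha^2/L^2)^{-1/2}$, which gives their Theorem~3. The factor $\kappa+\eta\alpha\rho$ is less than one whenever $\rho<\frac12$.

For $\eta<\frac{\alpha(1-\rho)}{8L^2}$, put $\lambda=(1-\rho)\alpha\eta\le\frac18$. From $\kappa\le1-\alpha\eta+\frac12\eta^2L^2$ we get $(\kappa+\eta\alpha\rho)^2\le(1-\frac{15}{16}\lambda)^2\le1-\lambda$. This gives their Theorem~4, whose two coefficients are at least $1-\lambda$ and $\eta^2\sigma^2$.

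\section{Discussion}

The proof of Theorem~\ref{thm:main} uses less than its hypotheses provide. Once $\xs$ is given, monotonicity and Lipschitz continuity are needed only for pairs $(x,\xs)$. Least squares enters only through the bound $a_t\le K/(t+k_0)$, so any estimator that is computed from earlier rounds and meets this bound can take its place. The uniform bound $\delta$ remains a restriction, as it is in the original theorem, since it typically excludes squared losses on unbounded action sets.

\appendix

\section{Other readings of the original statement}\label{app}

This appendix is not needed for the proof of Theorem~\ref{thm:main}. It explains how our hypotheses relate to the printed ones.

\subsection{The probes}

Assumption~9 of \citet{narang} introduces $u_i^t$ as the $i$th block of a centered vector $u^t\in\R^d$ and places the moment conditions on the blocks. Their Algorithm~1, however, multiplies $u_i^t$ by a matrix with $d$ columns, and the proof of their Lemma~6 treats $q_i^t-z_i^t-\bar A_iu_i^t$ as a difference of two draws from $\PP_i$. Both steps require $u_i^t$ to be the whole perturbation, as it is in \eqref{eq:alg}.

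One could instead keep the conditions on the blocks and sample $q_i^t\sim\cD_i(x^t+u^t)$. Some restriction on their joint law is then necessary, since equal blocks cannot separate the effects of two players. We take the blocks to be independent and set $c_u=\sum_jc_{u,j}$. The update can be made consistent in two ways.

\begin{enumerate}
\item[(a)] \emph{Regress on the whole vector $u=u^t$.} The matrices $\E[uu^\top]$ and $\E[\|u\|^2uu^\top]$ are block diagonal, and the $i$th block of the second is at most $(R^2+c_u)\E[u_iu_i^\top]$. Theorem~\ref{thm:main} therefore applies with $c_u$ and $R^2+c_u$ in place of $c_{u,i}$ and $R^2$.

\item[(b)] \emph{Regress on the block $u_i^t$ and estimate only $A_i$.} The vector $w$ in Lemma~\ref{lem:est} gains the term $A_{-i}u_{-i}^t$. It remains centered and independent of $(\hat A_i^t,u_i^t)$. Our proof applies with $A_i$ in place of $\bar A_i$ and with $\tr(\Sigma_i)+\frac12c_u\|A_{-i}\|_{\rm op}^2$ in place of $\tr(\Sigma_i)$.
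\end{enumerate}

In neither case can the printed constants be kept. Take $\X=\R^n$, scalar data with $\zeta_i=0$, and the losses $\ell_1=\frac12x_1^2+z_1$ and $\ell_i=\frac12x_i^2$ for $i\ge2$. Let the blocks be independent uniform signs, and start at $x^1=0$. In both examples below $A_1=0$, so $G(x)=x$ and $\xs=0$. The constants $\alpha,L,\delta,c_l,c_{u,i},R$ all equal one, and $\sigma$ may be arbitrarily small.

For (a), let $\bar A=0$ and $\hat A_1^1=(1,0,\dots,0)$, with the other initial estimates zero. The right side of \eqref{eq:original} does not depend on $n$. We have $\hat A_{11}^2=\frac13$, so $x_1^3$ is deterministic, while
\[
\hat A_{11}^3=-\tfrac16+\tfrac13\,u_1^1\,\langle u^1,u^2\rangle\,u_1^2
\]
has variance $(n-1)/9$. Since $\eta_3=\frac15$, we get $D_4\ge(n-1)/225$, which violates \eqref{eq:original} for large $n$.

For (b), let $n=2$, $z_1=x_2$, and $z_2=0$, with exact initial estimates. Then $Z=0$, and the right side of \eqref{eq:original} tends to zero with $\sigma$. Yet the first player's estimate after one round is $\pm\frac23$, so $\|x^3\|=\frac4{27}$.

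\subsection{The variance}

Assumption~11 of \citet{narang} is not listed among the hypotheses of their Theorem~7, but it defines the constant $\sigma$ in the bound. It is written for a single unspecified player, whereas the proof uses $\sigma^2$ to bound the sum over all players, as in our Assumption~\ref{a:moments}. If $\sigma^2$ bounds only each player's variance, then $\Var(g^t)\le(n+\|\hat A^t\|_F^2)\sigma^2$, and our proof applies with $M=(n+2\|\bar A\|_F^2)\sigma^2$.

Some dependence on $n$ is then unavoidable. Take $\X_i=[-1,1]$ and $\ell_i=\frac12x_i^2-x_iz_i$, let each $z_i$ be a uniform sign, and set $\hat A^1=\bar A=0$ and $x^1=\xs=0$. Each player has variance one, and $D_2=n/16$. Scaling up the probes sends $K$ to zero, so with the printed value of $M$ the right side of \eqref{eq:original} at $t=2$ tends to $32/11$. This is less than $D_2$ for $n\ge47$.

\end{document}
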